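\documentclass[prd,aps,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\nb}{\bar n}
\newcommand{\xb}{\bar x}
\newcommand{\hf}{\frac12}
\newcommand{\LQ}{\Lambda_{\rm QCD}}
\begin{document}

\title{Nonfactorizable amplitudes of the color-suppressed decays
$\Lambda_b\to\Lambda\psi$ in the heavy quark expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonfactorizable spectator contributions to all four helicity amplitudes of
$\Lambda_b\to\Lambda\psi$, with $\psi=J/\psi$ or $\psi(2S)$, are derived in closed form for a
compact nonrelativistic charmonium. They start at first order in $\LQ/m_b$. For a $\Lambda$ of
negative helicity, the $\mathcal O(\alpha_s^2)$ result is gauge invariant, real and free of end
point singularities, and it depends on three moments of leading-twist distribution amplitudes.
For positive helicity, the longitudinal amplitude is fixed by ordinary $\Lambda_b\to\Lambda$ form
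factors and the transverse one vanishes, to all orders in the interactions below the hard scale.
This reverses the ordering of the two small amplitudes expected from factorization. With the
baryon distribution amplitudes of the existing perturbative QCD calculation, the leading
two-gluon term gives a branching ratio about twenty times smaller than was reported there. With
the lattice $\Lambda$ distribution amplitude the factor is about three hundred. We show that the
earlier calculation interchanges the twist-2 and twist-4 $\Lambda_b$ distribution amplitudes and
retains a coupling of the charmonium to a pure-gauge gluon.
\end{abstract}

\maketitle

\section{Introduction}

The decays $\Lambda_b\to\Lambda\psi$ offer a simple test of factorization in baryonic
$b\to c\bar cs$ transitions. Their factorizable amplitude carries a small combination of Wilson
coefficients. Gluon exchange between the charm pair and the spectator quarks carries a large one
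and can compete with it. The four helicity amplitudes make it possible to tell the two
mechanisms apart.

The data have become precise. The LHCb Collaboration has measured the full angular distribution
of the $J/\psi$ mode~\cite{LHCbang} and, recently, its branching ratio~\cite{LHCbBR},
\begin{equation}\label{eq:exp}
\mathcal B(\Lambda_b\to\Lambda J/\psi)=(3.34\pm0.31)\times10^{-4}.
\end{equation}
The ratio of the $\psi(2S)$ and $J/\psi$ rates is $\mathcal R=0.508\pm0.023$~\cite{PDG}.

Most calculations assume factorization, as in the covariant confined quark model
(CCQM)~\cite{Gutsche}, or include vertex corrections but omit spectator scattering~\cite{Zhu}.
The spectator diagrams have been evaluated numerically in the perturbative QCD (PQCD) approach,
first by Chou \textit{et al.}~\cite{Chou} and then by Rui, Zhang, Li and Jia~\cite{Rui}. The
latter found that these diagrams exceed the factorizable ones by one to two orders of magnitude
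and are mainly imaginary. They obtained $\mathcal B(\Lambda_b\to\Lambda J/\psi)=7.75\times10^{-4}$
with an uncertainty of about $50\%$, $\mathcal R=0.47$, and two positive-helicity fractions of
about $4\%$ each.

Soft-collinear effective theory (SCET) provides a systematic expansion. Using the counting
method of Ref.~\cite{BF}, Wang showed that the leading-power $\Lambda_b\to\Lambda$ form factor
comes from the exchange of two hard-collinear gluons, and that currents containing a gluon field
are power suppressed~\cite{Wang}. Feldmann and Yip introduced the form factor of the one-gluon
current and related it to the breaking of form factor relations~\cite{FY}. Sum rules for
subleading and nonfactorizable effects in the rare decays are given in Refs.~\cite{FG,Lu}. We
know of no corresponding calculation of the spectator amplitudes in $\Lambda_b\to\Lambda\psi$.

Here we obtain these amplitudes at the first power at which they occur. This improves on
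Ref.~\cite{Rui} in three respects. First, the negative-helicity amplitudes reduce to one finite
and gauge invariant formula, which needs no Sudakov factor and no model of transverse momenta.
Second, the positive-helicity amplitudes are expressed through local form factors, without
distribution amplitudes and without a perturbative treatment of the spectators. It is known from
$B\to\pi\pi$ that one operator governs both spectator scattering and a part of the form
factor~\cite{BPRS}. The new feature for baryons is that a choice of helicity isolates this part.
Third, the analytic result exposes two defects of the PQCD calculation. We do not obtain a
precise prediction of the total rate, which also depends on vertex corrections and soft gluons.

The framework and the result are given in Sec.~\ref{sec:frame}. Section~\ref{sec:num} contains
the numerical values and the comparisons, and Sec.~\ref{sec:con} concludes.
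Appendix~\ref{app:lcda} lists the distribution amplitudes, and Appendix~\ref{app:fact} contains
the derivation.

\section{Theoretical framework}\label{sec:frame}

Let $M$, $m_\Lambda$ and $m$ be the masses of the $\Lambda_b$, $\Lambda$ and $\psi$, and let
$r=m/M$. The $\Lambda_b$ is at rest and the $\Lambda$ moves along $+z$. With $n=(1,0,0,1)$ and
$\nb=(1,0,0,-1)$, the momenta in the heavy quark limit are
\begin{equation}
p=\frac M2(n+\nb),\qquad p'=\frac P2\,n,\qquad q=p-p',\qquad P=M(1-r^2).
\end{equation}
The longitudinal polarization vector is $\epsilon_0=\nb/(2r)-rn/2$. We also use
$\epsilon_t=q/m$, so that $\epsilon_0+\epsilon_t=\nb/r$. The spectator quarks $i=2,3$ have
$\omega_i=n\cdot k_i$ in the $\Lambda_b$ and momenta $x_ip'$ in the $\Lambda$, where the strange
quark has $x_1p'$. We write $\omega=\omega_2+\omega_3$ and $\xb=1-x_1$.

Only the leading-twist light-cone distribution amplitudes (LCDAs) are needed. That of the
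$\Lambda_b$ is defined by~\cite{BBG}
\begin{equation}\label{eq:psi2}
\epsilon^{abc}\langle0|\big[u^{aT}(t_2n)C\gamma_5\slashed n\,d^b(t_3n)\big]h^c(0)|\Lambda_b\rangle
=f_{\Lambda_b}u_{\Lambda_b}\int d\omega_2d\omega_3\,
e^{-i(t_2\omega_2+t_3\omega_3)}\,\Psi_2(\omega_2,\omega_3),
\end{equation}
where $h$ is the static $b$ field. The function $\Psi_2$ is symmetric and has unit integral. For
the $\Lambda$ we set
\begin{equation}\label{eq:fl}
\epsilon^{abc}\langle0|\big[u^{aT}C\gamma_5\slashed\nb\,d^b\big]\slashed\nb\,s^c|\Lambda\rangle
=f_\Lambda P\,\slashed\nb\,u_\Lambda .
\end{equation}
In the relevant component of a negative-helicity $\Lambda$, the strange quark has negative
helicity and the other two quarks have opposite helicities. We call their fractions $x_+$ and
$x_-$ according to helicity. The LCDA $\phi(x_1,x_+,x_-)$ has unit integral, and by isospin it
is the same for both flavor assignments. The moments that appear are
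\begin{equation}\label{eq:mom}
\Omega_2=\int d\omega_2d\omega_3\frac{\Psi_2}{\omega_2\omega_3},\qquad
I_1=\int\frac{[dx]\,\phi}{x_+x_-(1-x_1)},\qquad
I_-=\int\frac{[dx]\,\phi}{x_+x_-(1-x_-)},
\end{equation}
with $[dx]=dx_1dx_+dx_-\delta(1-x_1-x_+-x_-)$. They converge for the standard end point behavior
$\Psi_2\sim\omega_2\omega_3$ and $\phi\sim x_1x_+x_-$.

We neglect the penguin operators. After a Fierz transformation the effective Hamiltonian is
\begin{equation}
\mathcal H_{\rm eff}=\frac{G_F}{\sqrt2}V_{cb}V_{cs}^*
\big[C_1(\bar s_\alpha b_\alpha)_{V-A}(\bar c_\beta c_\beta)_{V-A}
+C_2(\bar s_\alpha b_\beta)_{V-A}(\bar c_\beta c_\alpha)_{V-A}\big].
\end{equation}
We define $a=C_1+C_2/3$ and $\mathcal N=G_FV_{cb}V_{cs}^*f_\psi m/\sqrt2$. The factorizable
amplitude is $\mathcal N aF_{\lambda_\Lambda\lambda}$, where
$F_{\lambda_\Lambda\lambda}=\langle\Lambda(\lambda_\Lambda)|\bar s\slashed\epsilon^*_\lambda
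(1-\gamma_5)b|\Lambda_b\rangle$ is a matrix element of full QCD. In terms of the helicity form
factors~\cite{FY,DM} at $q^2=m^2$, and up to phase conventions for the states,
\begin{align}
F_{\pm\hf0}&=\big[(M+m_\Lambda)\sqrt{Q_-}\,f_+\mp(M-m_\Lambda)\sqrt{Q_+}\,g_+\big]/m,\nonumber\\
F_{\pm\hf t}&=\big[(M-m_\Lambda)\sqrt{Q_+}\,f_0\mp(M+m_\Lambda)\sqrt{Q_-}\,g_0\big]/m,\label{eq:F}\\
F_{\pm\hf\pm1}&=\sqrt2\,\big[\sqrt{Q_-}\,f_\perp\mp\sqrt{Q_+}\,g_\perp\big],\nonumber
\end{align}
with $Q_\pm=(M\pm m_\Lambda)^2-m^2$.

We take $m_b,m_c\to\infty$ at fixed $r$, with massless light quarks. As in QCD factorization for
charmonium~\cite{BBNS}, the $\psi$ is treated as compact, which here means $\LQ\ll m_cv^2$ for
the relative velocity $v$. At leading order in $v$, each charm quark is on shell with momentum
$q/2$. The hard scale is integrated out at tree level. Through first order in $\LQ/m_b$, the
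helicity amplitudes are then
\begin{align}
H_{-\hf\lambda}&=\mathcal N\big[a\,F_{-\hf\lambda}+S_\lambda\,\sigma_\lambda\big],
\qquad\lambda=0,-1,\label{eq:neg}\\
H_{\hf0}&=\mathcal N\Big[a\,F_{\hf0}+\frac{C_2}{3}\,\Delta\Big],\qquad
H_{\hf1}=\mathcal N\,a\,F_{\hf1}.\label{eq:pos}
\end{align}
Here $\sigma_\lambda=\bar u_\Lambda\slashed\epsilon^*_\lambda(1-\gamma_5)u_{\Lambda_b}$, that is,
$\sigma_0=2\sqrt{MP}/r$ and $\sigma_{-1}=2\sqrt{2MP}$. The nonfactorizable terms are
\begin{align}
S_\lambda&=\frac{32\pi^2\alpha_s^2}{27}\,\frac{f_{\Lambda_b}f_\Lambda\,\Omega_2}{MP^2}
\left\{\frac{C_2}{3}\Big[(2+|\lambda|)I_1-I_-\Big]-\frac{C_1}{2}I_1\right\},\label{eq:S}\\
\Delta&=\frac1m\Big[(M+m_\Lambda)\sqrt{Q_-}\,(f_+-g_0)+(M-m_\Lambda)\sqrt{Q_+}\,(f_0-g_+)\Big].
\label{eq:Delta}
\end{align}
Equations~(\ref{eq:neg})--(\ref{eq:Delta}) are our main result. Equation~(\ref{eq:S}) is the
lowest order in the coupling at the hard-collinear scale $\sqrt{m_b\LQ}$.
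Equations~(\ref{eq:pos}) and (\ref{eq:Delta}) hold to all orders in that coupling and in the
soft interactions.

At the same accuracy, $F_{\hf0}$, $F_{\hf1}$ and $\Delta$ are proportional to a single matrix
element. It cancels in the ratio
\begin{equation}\label{eq:ratio}
\left|\frac{H_{\hf1}}{H_{\hf0}}\right|
=\frac{\sqrt2\,r\,|a|}{\big|a(1-2r^2)+\tfrac23C_2(1-r^2)\big|}.
\end{equation}
For comparison with $S_\lambda$, the leading-power two-gluon part of the form factor is
$F_{-\hf\lambda}=\xi_h\sigma_\lambda$, with
\begin{equation}\label{eq:xi}
\xi_h=\frac{16\pi^2\alpha_s^2}{27}\,\frac{f_{\Lambda_b}f_\Lambda\,\Omega_3}{P^2}\,(I_1-I_-),
\qquad\Omega_3=\int d\omega_2d\omega_3\frac{\Psi_2}{\omega_2\omega_3\,\omega}.
\end{equation}

Two kinds of correction lie outside these formulas. Hard loops change the coefficients by terms
of order $\alpha_s(m_b)C_2$. In Eq.~(\ref{eq:neg}) they replace $a$ by the complex, helicity
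dependent coefficients familiar from $B\to\psi K^{(*)}$~\cite{Cheng}. Effects of the finite size
and binding energy of the charmonium, including soft color-octet transitions~\cite{BV}, vanish
in our limit but need not be small at the physical charm mass.

\section{Numerical results}\label{sec:num}

All numbers below follow by direct substitution. As in Ref.~\cite{Rui} we use
\begin{gather}
M=5.6196,\quad m_\Lambda=1.116,\quad m_{J/\psi}=3.097,\quad m_{\psi(2S)}=3.686\quad({\rm GeV}),
\nonumber\\
\tau=1.464~{\rm ps},\qquad f_{\Lambda_b}=0.030~{\rm GeV}^3,\qquad
f_\Lambda=6.3\times10^{-3}~{\rm GeV}^2,
\end{gather}
and the exponential $\Lambda_b$ LCDA with $\omega_0=0.4$~GeV. We further take
$|V_{cb}V_{cs}|=0.040$, $C_1=-0.25$, $C_2=1.11$ (so that $a=0.12$), and $\alpha_s=0.5$. The decay
constants $f_{J/\psi}=0.41$~GeV and $f_{\psi(2S)}=0.295$~GeV correspond to the leptonic widths.
With $P_c=\sqrt{Q_+Q_-}/(2M)$, the branching ratio is
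\begin{equation}
\mathcal B=\frac{\tau P_c}{16\pi M^2}\sum|H|^2=K\sum|H/\mathcal N|^2,
\end{equation}
where $K=4.28\times10^{-4}$ for $J/\psi$ and $2.34\times10^{-4}$ for $\psi(2S)$. A hat denotes
amplitudes normalized to $\sum|\hat H|^2=1$.

\begin{table}[h]
\caption{The two-gluon amplitude for the three $\Lambda$ LCDAs of Appendix~\ref{app:lcda}.
$\mathcal B_S$ is the branching ratio that $S_\lambda$ alone would give. The values of $S_\lambda$
refer to $J/\psi$; for $\psi(2S)$ they are larger by a factor $1.49$.}\label{tab:S}
\begin{tabular}{lcccccccc}
\hline\hline
LCDA&$I_1$&$I_-$&$10^3S_0$&$10^3S_{-1}$&$S_0/\xi_h$&$S_{-1}/\xi_h$&
$\mathcal B_S(J/\psi)$&$\mathcal B_S(\psi(2S))$\\ \hline
Asymptotic&60&30&1.6&2.5&0.19&0.30&$8.1\times10^{-7}$&$7.1\times10^{-7}$\\
Lattice&96.9&36.4&2.8&4.3&0.17&0.25&$2.4\times10^{-6}$&$2.1\times10^{-6}$\\
COZ&361.2&86.1&11.3&16.6&0.15&0.21&$3.7\times10^{-5}$&$3.2\times10^{-5}$\\
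\hline\hline
\end{tabular}
\end{table}

The negative-helicity results are collected in Table~\ref{tab:S}. We comment on them first and
then turn to positive helicity.

\begin{enumerate}
\item \textit{Size of the two-gluon term.} With the Chernyak-Ogloblin-Zhitnitsky (COZ) model
adopted in Ref.~\cite{Rui}, $\mathcal B_S$ is about twenty times below the PQCD branching ratio.
With the lattice LCDA it is about three hundred times below it, and $S_\lambda$ supplies $8\%$
of the amplitude required by Eq.~(\ref{eq:exp}). The normalization is uncertain because
$\mathcal B_S\propto(\alpha_s/\omega_0)^4$ and the gluon virtualities are low. However, even for
$\omega_0=0.2$~GeV the lattice LCDA gives only $4\times10^{-5}$. The measured rate is reached
only if so small an $\omega_0$ is combined with the COZ model.

\item \textit{Ratios.} For all three LCDAs, $S_{-1}/S_0\simeq1.5$, so that spectator scattering
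favors transverse polarization. The ratio of the two $\mathcal B_S$ is always close to $0.9$.
Dominance of the leading two-gluon term therefore does not give $\mathcal R\simeq0.5$. Neither
ratio depends on $\alpha_s$, $f_{\Lambda_b}$, $f_\Lambda$ or $\Psi_2$.

\item \textit{The $\Lambda_b$ projector in PQCD.} In Ref.~\cite{Rui} the $\Lambda$ moves along
$n$ and the spectator momenta point along $\nb$, as here. Equation~(\ref{eq:psi2}) then requires
$\Psi_2$ to multiply $\slashed\nb$ in the projector, because ${\rm Tr}(\slashed n\slashed n)=0$.
The projector of Ref.~\cite{Rui} attaches $\Psi_2$ to $\slashed n$, and the twist-4 function
$\Psi_4$ to the opposite direction. Its hard amplitudes confirm the interchange: they reproduce
our kernels, but multiplied by $\Psi_4$ (Table~\ref{tab:check}). Since $\Psi_4$ does not vanish
at $\omega_i=0$, the finite moments $\Omega_{2,3}$ become divergent integrals, which are
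controlled only by the transverse momenta.

\item \textit{Color transparency in PQCD.} In Ref.~\cite{Rui} the charm quarks have momenta $yq$
and $(1-y)q$ and a fixed mass $r_cM$, so they are off shell. Adding its diagrams $c1$ and $d1$
after $y\to1-y$ in the latter leaves, in the collinear limit of the transverse amplitude, the
factor
\begin{equation}\label{eq:ward}
\int_0^1dy\,\frac{r_c\,\psi^T(y)-r\,y\,\psi^V(y)}{r_c^2-r^2y^2-(1-r^2)\,y\,\xb},
\end{equation}
where $\psi^{T,V}$ are the charmonium LCDAs. This is the coupling to a gluon polarized along its
own momentum, which must vanish for a color singlet. The numerator is zero for on-shell quarks
($y=1/2$, $r_c=r/2$, $\psi^T=\psi^V$), but not for the LCDAs used there. The remainder is
enhanced by $M/\omega$ relative to Eq.~(\ref{eq:S}). It also has a pole inside the integration
range, which produces an imaginary part. We have not repeated the PQCD integrations, so we
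cannot say how the numerical difference divides among these two defects, higher-twist terms and
the running coupling.

\item \textit{Ordering of the small amplitudes.} Equation~(\ref{eq:ratio}) gives
\begin{equation}
|H_{\hf1}/H_{\hf0}|^2=0.03\quad(J/\psi),\qquad0.06\quad(\psi(2S)).
\end{equation}
The corresponding values are $1.2$ and $0.8$ in PQCD~\cite{Rui}, and about $7$ and $4$ in the
CCQM~\cite{Gutsche}. Without the $C_2$ term, Eq.~(\ref{eq:ratio}) itself would give $3.9$ for
$J/\psi$. Hard loops can change $a$ by an amount comparable to itself, so the prediction is the
reversed ordering and not the precise number.

\item \textit{Comparison with the angular data.} We average the three data sets of
Ref.~\cite{LHCbang}, neglecting correlations. In the notation used there the moments are
$M_2=0.245(5)$, $M_4=-0.274(8)$, $M_5=-0.177(9)$, $M_7=0.026(10)$ and $M_9=-0.021(10)$. They
obey
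\begin{equation}
|\hat H_{\pm\hf\pm1}|^2=M_2\pm\frac{M_5}{\alpha_\Lambda},\qquad
|\hat H_{\pm\hf0}|^2=\frac12-M_2\pm\frac{2M_4-M_5}{2\alpha_\Lambda},
\end{equation}
with $\alpha_\Lambda=0.750(10)$. This gives $|\hat H_{\hf1}|^2=0.009(13)$, in agreement with the
predicted suppression. The total positive-helicity fraction is $0.017(13)$, well below the PQCD
value $0.08$. If $H_{\hf1}$ is neglected, the interference moments determine
\begin{equation}
|\hat H_{\hf0}|=\frac1{\alpha_\Lambda}\sqrt{\frac{M_7^2+M_9^2}{M_2}}=0.09\pm0.03 .
\end{equation}
Keeping only the $C_2$ term of Eq.~(\ref{eq:pos}), we find $|\Delta|=0.22\pm0.07$, where the
error is experimental. The central values of the nominal lattice fit~\cite{DM} are
$(f_+,f_0,g_+,g_0)=(0.376,0.330,0.280,0.375)$ at the $J/\psi$ mass. They give $\Delta=0.44$, and
the same fit gives $0.40$ for $\psi(2S)$. A shift of $0.03$ in $f_0-g_+$, which is of the size of
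the lattice errors, changes $\Delta$ by $0.26$. The two determinations are thus compatible, and
a dedicated lattice calculation of $\Delta$ would test Eq.~(\ref{eq:pos}).
\end{enumerate}

\begin{table}[h]
\caption{Branching ratios and helicity fractions. The rows marked ``Tree level'' evaluate
Eqs.~(\ref{eq:neg}) and (\ref{eq:pos}) at central input values. They are illustrations without a
controlled error. Only central values of Ref.~\cite{Rui} are shown.}\label{tab:all}
\begin{tabular}{llccccc}
\hline\hline
&&$10^4\mathcal B$&$|\hat H_{\hf1}|^2$&$|\hat H_{-\hf-1}|^2$&$|\hat H_{\hf0}|^2$&
$|\hat H_{-\hf0}|^2$\\ \hline
$J/\psi$&Tree level&3.5&$<0.001$&0.42&0.046&0.53\\
&PQCD~\cite{Rui}&7.75&0.044&0.484&0.037&0.435\\
&Data&3.34(31)&0.009(13)&0.481(13)&0.008(13)&0.502(13)\\
$\psi(2S)$&Tree level&2.7&0.005&0.52&0.013&0.46\\
&PQCD~\cite{Rui}&3.63&0.051&0.365&0.061&0.523\\
&Data&1.70(18)&$\cdots$&$\cdots$&$\cdots$&$\cdots$\\
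\hline\hline
\end{tabular}
\end{table}

Table~\ref{tab:all} combines all terms, using the lattice form factors~\cite{DM} and the lattice
$\Lambda$ LCDA. We assume there that $\xi_h$ has the sign of the full form factor; the opposite
sign would lower the $J/\psi$ branching ratio to $2.5\times10^{-4}$. The table shows that
Eq.~(\ref{eq:exp}) does not call for a dominant spectator amplitude. The close agreement is
partly accidental, since $a$ depends strongly on the renormalization scale. The same inputs give
$\mathcal R\simeq0.8$, which is above the measured value, and a transverse fraction below the
measured one. We leave these differences unexplained. The form factor errors and the
corrections named at the end of Sec.~\ref{sec:frame} all affect them.

\section{Conclusion}\label{sec:con}

We have derived the nonfactorizable spectator amplitudes of $\Lambda_b\to\Lambda\psi$ at first
order in $\LQ/m_b$, for a compact charmonium and tree-level hard coefficients. The findings are
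as follows.
\begin{itemize}
\item[(I)] For negative $\Lambda$ helicity, the two-gluon diagrams sum to Eq.~(\ref{eq:S}). The
result is real and finite, and it is about $1.5$ times larger for transverse than for
longitudinal polarization.
\item[(II)] For positive helicity, the longitudinal amplitude is given by the form factor
differences $f_+-g_0$ and $f_0-g_+$, and the transverse one vanishes. Hence
$|H_{\hf1}|\ll|H_{\hf0}|$, in contrast to both factorization and PQCD. Present data are
consistent with this ordering but do not yet establish it.
\item[(III)] The dominant imaginary amplitude of Ref.~\cite{Rui} does not appear at this order.
That calculation uses a projector with two twists interchanged, and its charm quarks violate
color transparency.
\item[(IV)] A precise prediction of the total rates and of $\mathcal R$ remains open.
\end{itemize}

\appendix
\section{DISTRIBUTION AMPLITUDES AND THEIR MOMENTS}\label{app:lcda}

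The exponential model~\cite{Bell} is $\Psi_2=\omega_2\omega_3e^{-\omega/\omega_0}/\omega_0^4$. It
has $\Omega_2=\omega_0^{-2}$ and $\Omega_3=\omega_0^{-3}$.

For the $\Lambda$ we write $\phi=120x_1x_+x_-\,w$, with $w=1$ for the asymptotic form. The
lattice results of Ref.~\cite{Bali} at $2$~GeV are
$(f^\Lambda,\varphi_{11},\varphi_{10})=(4.87,0.243,0.610)\times10^{-3}$~GeV$^2$. They give
\begin{equation}
w=1+\frac{7\varphi_{11}}{f^\Lambda}(x_1-2x_++x_-)+\frac{7\varphi_{10}}{f^\Lambda}(x_1-x_-)
=1+1.23x_1-0.70x_+-0.53x_- .
\end{equation}
The lattice normalization $f_\Lambda=\sqrt{3/2}\,f^\Lambda$ is $5\%$ below the common value used
in the text. The COZ model~\cite{COZ}, in the form quoted in Ref.~\cite{Rui}, corresponds to
$\phi=(\Phi^V-\Phi^A)/f_\Lambda$ and
\begin{equation}
w=42\big[0.26(x_+^2+x_-^2)+0.34x_1^2-0.56x_+x_--0.24x_1(x_++x_-)
+0.18(x_+^2-x_-^2)-0.1(x_+-x_-)\big].
\end{equation}
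All moments in Table~\ref{tab:S} follow from the beta integral
\begin{equation}
\int[dx]\,\frac{x_i^\alpha x_j^\beta x_k^\gamma}{1-x_k}
=\frac{\alpha!\,\beta!\,\gamma!}{(\alpha+\beta+1)\,(\alpha+\beta+\gamma+1)!},
\end{equation}
where $i,j,k$ are distinct.

\section{FACTORIZATION FORMULAS}\label{app:fact}

Diagrams with no gluon attached to the charm lines sum to $\mathcal NaF_{\lambda_\Lambda\lambda}$.
We calculate the others, omitting the factor $\mathcal N$. The coupling is absorbed into the
gluon field $A$, so that a vertex is $i\slashed A$. We write $\epsilon$ for $\epsilon^*_\lambda$.

\subsection{Vertices}

Only the part of the charmonium projector with an odd number of Dirac matrices couples to the
$V-A$ current, and it is proportional to $\slashed\epsilon$. Gluon emission turns
$\slashed\epsilon$ into another odd matrix $X=\slashed V+\slashed W\gamma_5$. Closing the charm
line gives
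\begin{equation}\label{eq:fierz}
\gamma_\mu(1-\gamma_5)\,\tfrac14{\rm Tr}\big[X\gamma^\mu(1-\gamma_5)\big]
=(\slashed V+\slashed W)(1-\gamma_5)=X^R(1-\gamma_5),
\end{equation}
where $X^R$ is $X$ with the order of all $\gamma^\mu$ reversed.

Let the pair emit a gluon of momentum $l$. The Dirac equation gives
\begin{equation}\label{eq:N}
\bar u_c\to\bar u_c(N-Z),\qquad v_c\to(N+Z)v_c,\qquad
Z=\frac{(q+l)\cdot A}{q\cdot l+l^2},\qquad
N=\frac{[\slashed l,\slashed A]}{2(q\cdot l+l^2)} .
\end{equation}
The color factor is $C_2/3$ for both attachments, so $Z$ cancels. The gluon therefore couples
only through its field strength. We have $X=\{N,\slashed\epsilon\}=-X^R$, and the vertex on the
$b\to s$ line is
\begin{equation}\label{eq:one}
-\frac{C_2}{3}\,\{N,\slashed\epsilon\}(1-\gamma_5).
\end{equation}
For a transverse gluon with $l$ along $n$, $N=\slashed n\slashed A/M$, whatever the gluon energy.
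Emission of the same gluon from the $b$ quark gives $u_b\to-\hf Nu_b$.

\subsection{Power counting and helicity selection}

Integrating out the hard scale produces operators $O=\bar\chi\cdots h$, where $\chi$ is the
left-handed hard-collinear strange field and $\bar\chi\slashed n=0$. We count powers by the
method of Refs.~\cite{BF,Wang}. Assign to the light fields and derivatives a dimension $d$ and a
weight $j$ under boosts along $z$, with $j=1$ for $P$ and $j=-1$ for $\omega$. At the
hard-collinear scale, $O$ becomes the product of a collinear operator $(d_c,j_c)$ and a soft one
$(d_s,j_s)$. Up to logarithms, the coefficient scales as $P^{-\alpha}\omega^{-\beta}$ with integer
exponents, and
\begin{equation}
d_O=d_c+d_s-\alpha-\beta,\qquad j_O=j_c+j_s-\alpha+\beta .
\end{equation}
Define the twists $t_O=d_O-j_O$, $t_c=d_c-j_c$ and $t_s=d_s+j_s$. Adding the two equations gives
$j_c-\alpha=j_O+(t_O-t_c-t_s)/2$. Since $j_c-j_O$ is an integer, $t_O+t_c+t_s$ is even.

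The collinear matrix element scales as $P^{j_c}$ and the hard coefficient as $M^{3/2-d_O}$. The
valence quarks require $t_c\ge3$ and $t_s\ge2$. The leading form factor has
$(t_O,t_c,t_s)=(1,3,2)$, and relative to it a general term is of order
\begin{equation}
(\LQ/M)^k,\qquad k=\tfrac12(t_O+t_c+t_s-6).
\end{equation}
Every nonfactorizable operator contains a gluon field and has $t_O\ge2$. Thus $k\ge1$, and there
are two cases with $k=1$. We describe them in the gauge $\nb\cdot A=0$.

\textit{Case 1: $t_O=2$ and $t_c+t_s=6$.} The operator is $\bar\chi A_\perp h$. Its light fields
create $J_z=+\hf$ or $-\frac32$. The $b$ spin decouples, and the light degrees of freedom of the
$\Lambda_b$ have spin zero. This operator therefore contributes only to $\lambda_\Lambda=+\hf$.

\textit{Case 2: $t_O=3$ and $(t_c,t_s)=(3,2)$.} Only the leading-twist three-quark LCDAs occur,
with no transverse derivative or additional parton. In Eq.~(\ref{eq:psi2}) the spectators have
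opposite chiralities, which the kernel preserves. The $\Lambda$ then has the helicity of the
strange quark, $\lambda_\Lambda=-\hf$.

The two $\Lambda$ helicities can thus be treated separately.

\subsection{Positive helicity}

Since $\bar\chi N=0$ for a transverse gluon, Eq.~(\ref{eq:one}) gives the complete
nonfactorizable operator of case 1:
\begin{equation}\label{eq:B}
-\frac{C_2}{3M}\,\bar\chi\,\slashed\epsilon\,\slashed n\slashed A_\perp(1-\gamma_5)h
=-\frac{C_2}{3}\,\frac{2\,n\cdot\epsilon}{M}\,\bar\chi\slashed A_\perp(1-\gamma_5)h .
\end{equation}
It vanishes for transverse $\epsilon$, which proves the second relation in Eq.~(\ref{eq:pos}).

Through $t_O=2$, the tree-level expansion of a local current is~\cite{BF,Wang}
\begin{equation}\label{eq:cur}
\bar s\Gamma b=\bar\chi\Gamma h-\frac1{2M}\bar\chi\Gamma\slashed n\slashed A_\perp h
-\frac1{2P}\bar\chi\slashed A_\perp\slashed\nb\,\Gamma h+\cdots .
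\end{equation}
A total transverse derivative has been dropped because $p_\perp=p'_\perp=0$. The light field in
the first term creates $J_z=-\hf$, so this term cannot produce $\lambda_\Lambda=+\hf$ for a static
$b$ quark. Terms with a soft derivative, and insertions of the $1/m_b$ Lagrangian, already carry
one power of $\LQ/m_b$. At our order they must multiply the leading kernel, with
$(t_O,t_c,t_s)=(1,3,2)$. In that kernel each spectator keeps its helicity and reverses its $J_z$.
Conservation of $J_z$ then forces the two helicities to be opposite, and again
$\lambda_\Lambda=-\hf$. Operators with $t_O=3$ fall under case 2. Only the last two terms shown in
Eq.~(\ref{eq:cur}) therefore contribute to positive helicity.

Now choose $\Gamma=\slashed\nb(1-\gamma_5)/r$. The last term vanishes, and
\begin{equation}
F_{\hf0}+F_{\hf t}=-\frac{2}{rM}\,
\langle\Lambda(+\tfrac12)|\bar\chi\slashed A_\perp(1-\gamma_5)h|\Lambda_b\rangle .
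\end{equation}
Because $n\cdot\epsilon_0=1/r$, the matrix element of Eq.~(\ref{eq:B}) is $C_2/3$ times this
expression. By Eq.~(\ref{eq:F}), $F_{\hf0}+F_{\hf t}=\Delta$. This proves the first relation in
Eq.~(\ref{eq:pos}). The matrix element has not been expanded in $\alpha_s$ or in LCDAs.

Heavy quark spin symmetry gives
$\langle\Lambda|\bar\chi\slashed A_\perp\Gamma'h|\Lambda_b\rangle=\Xi\,\bar u_\Lambda\Gamma'
u_{\Lambda_b}$ with a single function $\Xi$~\cite{FY}. The required spinor products have moduli
\begin{equation}
|\bar u_\Lambda(1-\gamma_5)u_{\Lambda_b}|=2\sqrt{MP},\qquad
|\bar u_\Lambda\slashed\nb\slashed\epsilon_\perp(1-\gamma_5)u_{\Lambda_b}|=4\sqrt{2MP}.
\end{equation}
Using $\nb\cdot\epsilon_0=-r$ in Eq.~(\ref{eq:cur}), we find, up to the phase of the last entry,
\begin{equation}
F_{\hf0}:\Delta:F_{\hf1}=\Big(\frac1{rM}-\frac rP\Big):\frac2{rM}:\frac{\sqrt2}{P}
=(1-2r^2):2(1-r^2):\sqrt2\,r .
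\end{equation}
This gives Eq.~(\ref{eq:ratio}).

\subsection{Negative helicity}

By case 2, the kernel is the on-shell tree amplitude with $k_i=\omega_i\nb/2$, no transverse
momenta, and spectators of opposite helicity. It is gauge invariant, and we evaluate it in
Feynman gauge.

\textit{Color.} On the antisymmetric three-quark state, $T_i\cdot T_j=-2/3$ for every pair. For
the $C_2$ operator, the quarks $b$, $c$, $\bar c$ and $s$ lie on one color line. Each gluon then
gives a factor $-2/3$ in any ordering, and the overall coefficient is $C_2/3$. The $C_1$ operator
contributes only if both gluons attach to the charm pair. Its factor is
$\frac16(-\frac23)=-\frac14(-\frac23)^2$, so for these diagrams $C_2/3$ becomes $C_2/3-C_1/4$. The
three-gluon vertex drops out because the expectation value of $T_1^aT_2^bT_3^c$ is symmetric in
$a,b,c$. The rest of the calculation is Abelian, with coupling $\kappa=-8\pi\alpha_s/3$.

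\textit{Spectator fields.} Spectator $i$ absorbs the momentum $l_i=x_ip'-k_i$. Its current
$j_i^\mu=\bar u(x_ip')\gamma^\mu u(k_i)$ is transverse and produces the field
\begin{equation}\label{eq:A}
A_i^\mu=\frac{\kappa j_i^\mu}{l_i^2}=-\frac{\kappa j_i^\mu}{x_iP\omega_i}.
\end{equation}
The field $A_\pm$ of the spectator with helicity $\pm$ carries $J_z=\pm1$. The outgoing
strange spinor has $J_z=-\hf$, so
\begin{equation}\label{eq:id}
\bar u_s\slashed n=0,\qquad\bar u_s\slashed\nb\slashed n=4\bar u_s,\qquad
\bar u_s\slashed A_-=0,\qquad\bar u_s\slashed A_+\slashed A_-=2A_+\!\cdot\!A_-\,\bar u_s .
\end{equation}
For $\lambda=-1$ the $\psi$ has $J_z=+1$, and hence $\slashed A_+\slashed\epsilon=0$. Each class
of diagrams will be a multiple of
\begin{equation}
U=\frac{4A_+\!\cdot\!A_-}{MP}\,\bar u_s\slashed\epsilon(1-\gamma_5)u_b .
\end{equation}

\textit{(a) Both gluons on one charm line.} For the quark line, the two orderings give
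\begin{equation}
\sum_{i\ne j}\bar u_c\,\frac{\slashed A_i\slashed n}{M}\,
\frac{\slashed A_j(\slashed q/2+m_c)}{q\cdot l}
=-\frac{2A_+\!\cdot\!A_-}{q\cdot l}\,\bar u_c ,
\end{equation}
where $l=l_2+l_3$ and $q\cdot l=\xb MP/2$ at leading power. The antiquark line gives the same
factor. The sum is $-2U/\xb$.

\textit{(b) One gluon on each charm line, or one on the pair and one on the $b$ quark.} By
Eq.~(\ref{eq:fierz}) these are proportional to $\bar u_sN_i\slashed\epsilon N_j$ and
$\bar u_s\{N_i,\slashed\epsilon\}N_j$. Both vanish, because $\bar u_sN_i=0$ and $N_iN_j=0$.

\textit{(c) One gluon on the pair and one on the strange quark.} The emission of $A_i$ from the
strange quark gives
\begin{equation}\label{eq:semit}
-\bar u_s\slashed A_i\,\frac{(x_1+x_i)\slashed p'-\slashed k_i}{-(x_1+x_i)P\omega_i}
=-\frac{\bar u_s\slashed A_i\slashed\nb}{2(x_1+x_i)P},
\end{equation}
which is nonzero only for $A_+$. For either polarization, Eq.~(\ref{eq:id}) implies
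\begin{equation}
\bar u_s\slashed A_+\slashed\nb\,\{\slashed n\slashed A_-,\slashed\epsilon\}
=4\bar u_s\slashed A_+\slashed A_-\slashed\epsilon
=8A_+\!\cdot\!A_-\,\bar u_s\slashed\epsilon .
\end{equation}
Combining this with Eq.~(\ref{eq:one}) gives $U/(1-x_-)$.

\textit{(d) One gluon on the pair and one between the spectators.} The current of spectator 2 in
the field of spectator 3 has two orderings:
\begin{equation}\label{eq:J}
J^\mu=-\bar u(x_2p')\Big[\frac{\slashed A_3\slashed\nb\gamma^\mu}{2\xb P}
+\frac{\gamma^\mu\slashed n\slashed A_3}{2\omega}\Big]u(k_2)
=-A_3\!\cdot\!j_2\Big[\frac{\nb^\mu}{\xb P}+\frac{n^\mu}{\omega}\Big].
\end{equation}
It is conserved, since $\nb\cdot l=\xb P$ and $n\cdot l=-\omega$. We multiply by $\kappa/l^2$,
with $l^2=-\xb P\omega$, and add the term with $2\leftrightarrow3$. The field at the charm pair is
\begin{equation}\label{eq:coul}
A^\mu=-\rho\,A_+\!\cdot\!A_-\Big[\frac{\nb^\mu}{\xb P}+\frac{n^\mu}{\omega}\Big],\qquad
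\rho=\frac{x_2\omega_2+x_3\omega_3}{\xb\,\omega}.
\end{equation}
Equation~(\ref{eq:N}) now gives $N=-\rho\,A_+\!\cdot\!A_-\,[\slashed n,\slashed\nb]/(\xb MP)$. The
$1/\omega$ enhancement has canceled; this is the cancellation that fails in
Eq.~(\ref{eq:ward}). The matrix $N$ anticommutes with $\slashed\epsilon_0$ and commutes with a
transverse $\slashed\epsilon$. Since $\bar u_s[\slashed n,\slashed\nb]=-4\bar u_s$, the result is
$-2|\lambda|\rho\,U/\xb$.

These classes exhaust the two-gluon diagrams with an attachment to the charm pair. With their
color coefficients they sum to
\begin{equation}\label{eq:kernel}
U\left\{\frac{C_2}{3}\Big[\frac1{1-x_-}-\frac{2|\lambda|\rho}{\xb}\Big]
-\Big(\frac{C_2}{3}-\frac{C_1}{4}\Big)\frac2{\xb}\right\}.
\end{equation}

\textit{Projection onto the baryons.} Equations~(\ref{eq:psi2}) and (\ref{eq:fl}) give the color
factor $\epsilon^{abc}\epsilon^{abc}/36=1/6$ and the spectator trace
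$(P/64){\rm Tr}[\slashed n\gamma_\perp^\mu\slashed\nb\gamma_{\perp\mu}]=-P/4$. Its sign fixes our
phase convention for the $\Lambda$ state. By Eq.~(\ref{eq:A}),
\begin{equation}\label{eq:proj}
A_+\!\cdot\!A_-\;\to\;-\frac{\kappa^2f_{\Lambda_b}f_\Lambda}{24P}
\int d\omega_2d\omega_3\,[dx]\,\frac{\Psi_2\,\phi}{\omega_2\omega_3\,x_+x_-},\qquad
\frac{\kappa^2}{24}=\frac{8\pi^2\alpha_s^2}{27}.
\end{equation}
Because $\Psi_2$ is symmetric, $\omega_i/\omega$ and hence $\rho$ may be replaced by $1/2$ under
the integral. Equations~(\ref{eq:kernel}) and (\ref{eq:proj}) then give Eq.~(\ref{eq:S}).

The leading form factor follows in the same way. Two emissions from the strange quark, with
Eq.~(\ref{eq:semit}) and the propagator $-i\slashed n/(2\omega)$ next to the current, give
$2A_+\!\cdot\!A_-/[(1-x_-)P\omega]$. The field (\ref{eq:coul}) couples to the $s$ and $b$ lines
through $n\cdot A/\omega+\nb\cdot A/(\xb P)$.\footnote{These two terms are equal. They are stated
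to cancel in Ref.~\cite{Wang}. Their relative sign is fixed by conservation of the current
(\ref{eq:J}), and our sign agrees with diagrams $a1$ and $b2$ of Ref.~\cite{Rui}.} The sum is
\begin{equation}\label{eq:lp}
U\,\frac{M}{2\omega}\Big[\frac1{1-x_-}-\frac{2\rho}{\xb}\Big],
\end{equation}
which gives Eq.~(\ref{eq:xi}).

\subsection{Check against the PQCD hard amplitudes}

Reference~\cite{Rui} tabulates a numerator and four virtualities for each diagram. We put its
charm quarks on shell, set its charmonium LCDAs equal to one another, and keep the leading power
of $\omega_i/M$. The transverse amplitude is then given by its $A_1$, and the longitudinal one by
$A_1-(1-r^2)A_2/2$. Table~\ref{tab:check} shows the numerators divided by the virtualities.

\begin{table}[h]
\caption{On-shell limit of the transverse hard amplitudes of Ref.~\cite{Rui}, in our variables. A
common factor proportional to $\Psi_4/(x_2x_3\omega_2\omega_3)$ is omitted. For longitudinal
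polarization the last entry is zero.}\label{tab:check}
\begin{tabular}{lcl}
\hline\hline
Diagrams&Value&Counterpart\\ \hline
$b4$&$(M/\omega)(\Phi^A-\Phi^V)/(1-x_3)$&Eq.~(\ref{eq:lp}), first term\\
$a1+b2$&$-4(M/\omega)\,\Phi^Ax_2\omega_2/(\xb^2\omega)$&Eq.~(\ref{eq:lp}), second term\\
$c5$&$-2(\Phi^A-\Phi^V)/\xb$&class (a), one charm line\\
$b6$&$2(\Phi^A-\Phi^V)/(1-x_3)$&class (c)\\
$c1+c2+d1+d2$&$-8\,\Phi^Ax_2\omega_2/(\xb^2\omega)$&class (d)\\
\hline\hline
\end{tabular}
\end{table}

The assignments $x_-=x_3$ and $x_-=x_2$ have weights $\Phi^A-\Phi^V$ and $\Phi^A+\Phi^V$. After
the diagrams with $2\leftrightarrow3$ are added, each entry agrees with its counterpart in units
of $U/2$. This checks the relative signs and coefficients of our kernels independently. It also
shows that in Ref.~\cite{Rui} they multiply $\Psi_4$ instead of $\Psi_2$.

\end{document}
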